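\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmkn}{Remark}[thm]
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Lb}{\underline{L}}

\begin{document}

\title[A short proof of asymptotic completeness]{A short proof of asymptotic completeness for a scalar quasilinear wave equation satisfying the weak null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yu's asymptotic completeness theorem for the equation $g^{\alpha\beta}(u)\partial_\alpha\partial_\beta u=0$ in three space dimensions. The level sets of the optical function are constructed as graphs over the sphere. The graph function solves a Hamilton--Jacobi equation in which the terms containing the gradient are integrable in time, and one Gronwall argument replaces the analysis of the null geometry. We then compare the solution with its asymptotic profile in the whole region where the profile is defined. That the profile is an approximate solution follows by subtraction.
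\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider in $\R^{1+3}_{t,x}$ the equation
\begin{equation}\label{qwe}
g^{\alpha\beta}(u)\partial_\alpha\partial_\beta u=0
\end{equation}
with the data
\begin{equation}\label{init}
(u,u_t)|_{t=0}=(\eps u_0,\eps u_1),\qquad u_0,u_1\in C_c^\infty(\R^3),\quad 0<\eps\ll1.
\end{equation}
Repeated Greek indices are summed from $0$ to $3$, and repeated Latin ones from $1$ to $3$. The symmetric matrix $(g^{\alpha\beta}(u))$ depends smoothly on $u$ and equals $(m^{\alpha\beta})=\operatorname{diag}(-1,1,1,1)$ at $u=0$. After dividing the equation by $-g^{00}$, we have $g^{00}\equiv-1$.

Lindblad \cite{L92} conjectured that this problem has a global solution, and proved it for radial solutions of $u_{tt}=c(u)^2\Delta u$. Alinhac \cite{A} removed the symmetry assumption, and Lindblad \cite{L08} settled the general case. The behavior of the solution near the light cone was determined by Yu \cite{Y2}. He constructed a global optical function, extracted scattering data from $u$ in the coordinates that it defines, and built from these data an explicit approximation of $u$.

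Our purpose is to prove the main theorem of \cite{Y2} by a shorter and more elementary argument. Like \cite{Y2}, we start from the decay estimates of \cite{L08}. Beyond these we use the method of characteristics, the chain rule and Gronwall's inequality.

\subsection{Background}
Small solutions of wave equations with quadratic nonlinearities in $\R^{1+3}$ can blow up in finite time \cite{J}. They are global under the null condition of Klainerman \cite{K} and Christodoulou \cite{C}. Put $r=|x|$, $\omega=x/r$, $\widehat\omega=(-1,\omega)$ and
\[
G(\omega)=g_0^{\alpha\beta}\widehat\omega_\alpha\widehat\omega_\beta,\qquad g_0^{\alpha\beta}=\frac{d}{du}g^{\alpha\beta}(u)\Big|_{u=0}.
\]
For \eqref{qwe} the null condition means $G\equiv0$, and it usually fails. The equation does satisfy the weak null condition of Lindblad and Rodnianski \cite{LR}: the associated asymptotic equation of H\"ormander \cite{H} has global solutions that grow at most exponentially.

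\subsection{The geometric reduced system}
H\"ormander's equation comes from the ansatz $u\approx\eps r^{-1}U(s,q,\omega)$, with a slow time $s$ and with $q=r-t$. Yu \cite{Y1} took $q$ to be an optical function instead, that is, a solution of $g^{\alpha\beta}(u)q_\alpha q_\beta=0$. With $\mu=q_t-q_r$, this leads to the \emph{geometric reduced system}
\begin{equation}\label{red}
\partial_s\mu=\tfrac14G\mu^2U_q,\qquad \partial_sU_q=-\tfrac14G\mu U_q^2.
\end{equation}
The product $\mu U_q$ is conserved. Hence the solutions are
\begin{equation}\label{exact}
\wt\mu=A_1e^{-GAs/2},\qquad \wt U_q=A_2e^{GAs/2},
\end{equation}
where $A,A_1,A_2$ are functions of $(q,\omega)$ with $A_1A_2=-2A$.

\subsection{Modified scattering theory: earlier work}
Deng and Pusateri \cite{DP} described $u$ near the light cone in terms of H\"ormander's equation. Using \eqref{red}, Yu constructed modified wave operators in \cite{Y1} and proved asymptotic completeness in \cite{Y2}. The latter result is the starting point of the work of Yu \cite{Y3} and of Luk, Oh and Yu \cite{LOY} on the interior of the light cone. These papers quote it from \cite{Y2}, and we know of no other proof.

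\subsection{Construction of an optical function}
Fix $\delta>0$, and fix $R>0$ such that $u_0,u_1$ are supported in $\{r\le R\}$. Then $u=0$ for $r-t\ge R$. Put
\[
T_0=e^{\delta/\eps},\qquad s=\eps\ln t-\delta,\qquad \Omega=\{t>T_0,\ r>(t+T_0)/2+2R\},
\]
and let $H$ be the conical part $r=(t+T_0)/2+2R$ of $\partial\Omega$. The optical function is to solve
\begin{equation}\label{eik}
g^{\alpha\beta}(u)q_\alpha q_\beta=0\ \text{ in }\Omega,\qquad q=r-t\ \text{ on }\partial\Omega.
\end{equation}

The longest part of \cite{Y2}, its Sections 3 and 4, deals with \eqref{eik} by the method of Christodoulou and Klainerman \cite{CK}. Caustics are excluded through the Raychaudhuri equation and a decomposition of the curvature. Higher derivatives are then estimated through a hierarchy of equations for the commutator coefficients of a null frame.

We solve instead for the level sets of $q$, in the form $r=t+\phi(t,q,\omega)$. For each fixed $q$ this gives a Cauchy problem on the sphere,
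\[
\dot\phi=\tfrac12Gu+O\big(u^2+r^{-2}|\nabla_{\Sp}\phi|^2\big),
\]
where the dot is the time derivative at fixed $(q,\omega)$. The factor $r^{-2}$ makes the terms containing the gradient integrable in time, with room to spare, so they create no caustics. The term $\frac12Gu$ contains no derivative of $\phi$, and its Lipschitz constant in $\phi$ is $O(\eps/t)$. Gronwall's inequality therefore bounds all derivatives of $\phi-q$ with a loss of $t^{C\eps}$. This step uses only the decay of $u$, and not the wave equation.

The ingredients have precedents. Smith and Tataru \cite{ST} represent null hypersurfaces as graphs. Lindblad \cite[Section 5]{L08} parametrizes the \emph{radial} characteristics of \eqref{qwe} in the same way, and controls their separation by the integrating factor that we use for $\phi_q$. Lindblad \cite[Section 10]{L17} and Kadar and Kehrberger \cite[Appendix B]{KK} solve eikonal equations in other settings through transport equations for the derivatives. The point here is that the graph form makes the exact problem \eqref{eik} an integrable perturbation of the radial one. It also turns the condition on $H$ into a trivial initial condition.

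\subsection{The asymptotic equations and the scattering data}\label{s1.5}
Given $q$, set
\[
\mu=q_t-q_r,\qquad U=\eps^{-1}ru,
\]
and regard both as functions of $(s,q,\omega)$. In \cite{Y2} the errors are measured with a weighted null frame $V_1,\dots,V_4$, which we recall in Section \ref{s4.2}. One writes $f=\mathfrak R_{a,b}$ if $|V^If|\lesssim t^{a+C\eps}\lra q^b$ in $\Omega\cap\{r-t<2R\}$ for every $I$.

The system \eqref{red} comes from two facts. First, $U_r$ is almost constant along the radial characteristics, as in \cite{L92,L08}. Second, $\mu=-(2+\dot\phi)/\phi_q$. The second fact is the exact form of an observation made in \cite[Section 1.2]{Y4}: the reduced system is the Lagrangian form of H\"ormander's equation, with Jacobian $-2/\mu$. The scattering data are then obtained by integration in time, as in \cite{Y2}.

\subsection{An approximation}\label{s1.6}
Given \eqref{exact}, put $\wt U(s,q,\omega)=-\int_q^\infty\wt U_q(s,y,\omega)\,dy$. Following \cite{Y1,Y2}, define $\wt q$ and $\wt u$ in $\Omega$ by
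\begin{equation}\label{qtilde}
\wt q_t-\wt q_r=\wt\mu(s,\wt q,\omega),\qquad \wt q=r-t\ \text{ for }r-t\ge2R,\qquad \wt u=\eps r^{-1}\wt U(s,\wt q,\omega).
\end{equation}
In \cite[Section 7]{Y2}, $\wt u$ is shown to be an approximate solution by expanding the second derivatives of $\wt q$ and $\wt u$. A separate continuity argument bounds $u-\wt u$ near the light cone. We bound $u-\wt u$ first, and in all of $\Omega$. Since $u$ is an exact solution, it is then immediate that $\wt u$ is an approximate one.

\subsection{The main theorem}
Let $Z$ stand for any of the vector fields
\[
\partial_\alpha,\qquad S=t\partial_t+r\partial_r,\qquad \Omega_{ij}=x_i\partial_j-x_j\partial_i,\qquad \Omega_{0i}=x_i\partial_t+t\partial_i.
\]

\begin{thm}\label{main}
Let $u$ be the global solution of \eqref{qwe} and \eqref{init}.
\begin{enumerate}[\rm a)]
\item The problem \eqref{eik} has a smooth solution $q$, and in $\Omega$, for every $I$,
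\[
|Z^Iq|\lesssim\lra qt^{C\eps},\qquad |Z^I\Omega_{ij}q|\lesssim t^{C\eps}.
\]
The map $(t,x)\mapsto(s,q,\omega)$ is smooth and injective on $\Omega$, and its inverse is smooth.

\item The functions $\mu$ and $U$ satisfy
\[
\partial_s\mu=\tfrac14G\mu^2U_q+\eps^{-1}\mathfrak R_{-1,0},\qquad \partial_sU_q=-\tfrac14G\mu U_q^2+\eps^{-1}\mathfrak R_{-1,0}.
\]
The limits
\[
A=-\tfrac12\lim_{s\to\infty}\mu U_q,\qquad A_1=\lim_{s\to\infty}e^{GAs/2}\mu,\qquad A_2=\lim_{s\to\infty}e^{-GAs/2}U_q
\]
exist at every $(q,\omega)\in\R\times\Sp$, are smooth, and satisfy $A_1A_2=-2A$. Thus \eqref{exact} is an exact solution of \eqref{red}.

\item Let $\wt u$ be given by \eqref{qtilde}. Throughout $\Omega$, for every $I$,
\[
|Z^I(g^{\alpha\beta}(\wt u)\partial_\alpha\partial_\beta\wt u)|\lesssim\eps t^{-3+C\eps},\qquad |Z^I(u-\wt u)|\lesssim\eps t^{-2+C\eps}\lra{r-t}.
\]
\end{enumerate}
\end{thm}

\begin{rmkn}\label{conv}
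Smoothness is meant as in \cite{Y2}. For each $N$, the functions are $C^N$ and the estimates with at most $N$ derivatives hold, provided that $\eps$ is below a threshold depending on $N$.
\end{rmkn}

\begin{rmkn}
This is \cite[Theorem 1]{Y2}, with one difference. There the last estimate is restricted to $|r-t|\lesssim t^\gamma$ with $\gamma<1$, and the threshold for $\eps$ depends on $\gamma$. Where $|r-t|\sim t$, the estimate is no better than the decay of $u$ itself. The use of having it in all of $\Omega$ is that it implies the other estimate in c). The gauge independence result of \cite[Section 6]{Y2} is a separate statement, and we do not revisit it.
\end{rmkn}

\section{Preliminaries}

\subsection{Notations}
The constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on $g,u_0,u_1,R,\delta$ and on the number of derivatives taken. They never depend on $\eps$ or on the point. We write $\lra y=(1+y^2)^{1/2}$, and $\eps\ll_N1$ means that $\eps$ is below a threshold depending on $N$. We always have $t\ge T_0$, so that
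\[
t^{-1/2}\lesssim\eps,\qquad T_0^{C\eps}\lesssim1,\qquad \int_{T_0}^t\eps\tau^{-1+C\eps}\,d\tau\lesssim t^{C\eps}.
\]
The symbol $\partial_t$ is reserved for the derivative at fixed $x$. We put
\[
\rho=r-t,\qquad L=\partial_t+\partial_r,\qquad \Lb=\partial_t-\partial_r,\qquad \Theta=x\times\nabla_x=(\Omega_{23},\Omega_{31},\Omega_{12}).
\]

\subsection{Commuting vector fields and symbol classes}
We work with functions of $(t,y,\omega)\in\R\times\R\times\Sp$, where $y$ will be either $\rho$ or $q$. In these variables, $D_t$ and $D_y$ are the partial derivatives, and $D_\omega=\omega\times\nabla_{\Sp}$ is the triple of rotation fields. Put $t_0(y)=T_0+4R-2y$ and
\[
\D=\{y\le2R,\ t\ge t_0(y)\},\qquad \D_+=\{t\ge T_0,\ |y|\le 3t/4\}.
\]
On $\D$ we have $|y|\le t/2$, so $\D\subset\D_+$. If $y=\rho$, then $\D$ is $\overline\Omega\cap\{\rho\le2R\}$, the surface $t=t_0(y)$ is $H$, and $(D_t,D_y,D_\omega)=(L,\partial_r,\Theta)$.

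\begin{defn}
A function $f$ on $\D$ belongs to $S^{a,b}$ if, for each $N$ and $\eps\ll_N1$, it is $C^N$ and
\[
|D_t^jD_y^kD_\omega^Kf|\lesssim t^{a-j+C\eps}\lra y^{b-k},\qquad j+k+|K|\le N.
\]
The class $S_+^{a,b}$ is defined in the same way on $\D_+$.
\end{defn}

For $y=\rho$ these are the classes of \cite[Section 7.3]{Y2}, by Lemma \ref{fields} below. Inside a formula, $S^{a,b}$ denotes some member of the class. Clearly
\[
S^{a,b}S^{a',b'}\subset S^{a+a',b+b'},\qquad S^{a,b}\subset S^{a+1,b-1}.
\]
Let $f\in S^{0,0}$. If $|f|\gtrsim t^{-C\eps}$, then $1/f\in S^{0,0}$. If $|f|\lesssim\eps\ln t$, then $e^f\in S^{0,0}$. A smooth function of $(\omega,f)$ is in $S^{0,0}$ if $(\omega,f)$ stays in a fixed compact subset of its domain.

Besides $Z$ we use two families of vector fields,
\[
X\in\{\lra y(D_y-2D_t),\ D_\omega\},\qquad \Lambda\in\{(t+r)L,\ (3R-\rho)\Lb,\ \Theta\}.
\]
The fields $X$ are tangent to the surface $t=t_0(y)$ and commute with $D_t$. The commutator of two of them is zero or, up to sign, a component of $D_\omega$. The fields $\Lambda$ satisfy $[\Lb,\Lambda]\in\{0,2\Lb\}$.

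\begin{lem}\label{fields}
We have $f\in S^{a,b}$ if and only if $|X^ID_t^jf|\lesssim t^{a-j+C\eps}\lra y^b$ for all $I,j$. If $y=\rho$, each of the following conditions is also equivalent to $f\in S^{a,b}$:
\[
|Z^If|\lesssim t^{a+C\eps}\lra\rho^b\ \text{ for all }I;\qquad |\Lambda^If|\lesssim t^{a+C\eps}\lra\rho^b\ \text{ for all }I.
\]
The characterization by $Z$ holds for $S_+^{a,b}$ as well.
\end{lem}
\begin{proof}
The first claim follows from $\lra y\lesssim t$. For the others, use $\Lb=L-2\partial_r$ and
\begin{gather*}
\partial_t=L-\partial_r,\qquad \nabla_x=\omega\partial_r-r^{-1}\omega\times\Theta,\qquad S=tL+\rho\partial_r,\\
\Omega_{0i}=\omega_i(rL-\rho\partial_r)-tr^{-1}(\omega\times\Theta)_i,\qquad (t+r)L=S+\omega_i\Omega_{0i}.
\end{gather*}
These identities express each of the families $Z$ and $\Lambda$ in terms of $\{tL,\lra\rho\partial_r,\Theta\}$, and conversely. The coefficients remain bounded under any number of these fields, because $r\sim t\gtrsim\lra\rho$ on $\D_+$ and $3R-\rho\sim\lra\rho$ on $\D$.
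\end{proof}

Let $y=\rho$ and $f\in S^{a,b}$. The formulas for $\partial_t$ and $\nabla_x$ give
\begin{equation}\label{grad}
\partial_\alpha f-\widehat\omega_\alpha f_r\in S^{a-1,b},\qquad \partial_\alpha f\in S^{a,b-1}.
\end{equation}
For $\Box=m^{\alpha\beta}\partial_\alpha\partial_\beta$ we have $r\Box f=(2L\partial_r-L^2+r^{-2}\Theta\cdot\Theta)(rf)$, and therefore
\begin{equation}\label{box}
r\Box f-2L\partial_r(rf)\in S^{a-1,b},\qquad \Box f\in S^{a-1,b-1}.
\end{equation}

\subsection{The chain rule}
Let $\Xi$ range over a family of vector fields, each of which either annihilates $\omega$ or is a component of $D_\omega$. Then $\Xi^I[f(t,\varphi,\omega)]$ is a finite sum of terms
\begin{equation}\label{chain}
(D_t^jD_y^kD_\omega^Kf)(t,\varphi,\omega)\prod_{i=1}^j\Xi^{I_i}t\prod_{l=1}^k\Xi^{J_l}\varphi,\qquad |K|+\sum|I_i|+\sum|J_l|=|I|,
\end{equation}
with all $I_i,J_l$ nonempty. The only term in which some $J_l$ has length $|I|$ is $(D_yf)\,\Xi^I\varphi$. We use this together with the elementary inequality
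\begin{equation}\label{peetre}
(\lra\varphi/\lra y)^{\pm1}\le1+|\varphi-y|.
\end{equation}

\begin{lem}\label{comp}
Let $\varphi-y\in S^{0,0}$. Suppose that $f\in S_+^{a,b}$, or that $f\in S^{a,b}$ and $(t,\varphi,\omega)$ takes its values in $\D$. Then $f(t,\varphi,\omega)\in S^{a,b}$.
\end{lem}
\begin{proof}
Since $|\varphi-y|\lesssim t^{C\eps}$, the point $(t,\varphi,\omega)$ lies in $\D_+$. Take $\Xi\in\{tD_t,\lra yD_y,D_\omega\}$. Then $\Xi^Jt=O(t)$ and $\Xi^J\varphi=O(t^{C\eps}\lra y)$. By \eqref{peetre}, each term \eqref{chain} is $O(t^{a+C\eps}\lra y^b)$.
\end{proof}

\subsection{A key theorem}
The following is the only result about \eqref{qwe} that we take from the literature.

\begin{thm}[Lindblad \cite{L08}]\label{lind}
For $\eps\ll1$, the problem \eqref{qwe}, \eqref{init} has a unique $C^\infty$ solution for all $t\ge0$, and $|\partial u|\lesssim\eps\lra t^{-1}$. For each $N$ and $\eps\ll_N1$,
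\[
\sum_{|I|\le N}|Z^Iu|\lesssim\eps\lra t^{-1+C\eps}.
\]
\end{thm}

See \cite[Theorem 1.1 and Proposition 6.1]{L08}; the passage from finite regularity to $C^\infty$ is the usual persistence of regularity. The same formulation is used in \cite[Theorem 2]{Y2} and \cite[Section 2.2]{LOY}. By Lemma \ref{fields}, in the variables $(t,\rho,\omega)$ it gives
\begin{equation}\label{input}
u\in\eps S_+^{-1,0},\qquad |\partial u|\lesssim\eps t^{-1}.
\end{equation}

\section{Construction of the optical function}\label{s3}

In this section $q$ is at first an independent variable. It plays the role of $y$ in $\D$ and in the fields $X$, and we write $\dot\phi=D_t\phi$.

\begin{prop}\label{prop3}
For $\eps\ll1$ there is a $C^\infty$ diffeomorphism $(t,q,\omega)\mapsto(t,\phi(t,q,\omega),\omega)$ of $\D$ onto itself with the following properties. The function $\psi=\phi-q$ vanishes for $t=t_0(q)$ and for $q\ge R$. For $\eps\ll_{|I|}1$,
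\begin{equation}\label{psiest}
|X^I\psi|\lesssim t^{C\eps},\qquad \phi_q\gtrsim t^{-C\eps}.
\end{equation}
The function $q(t,x)$ defined by $\rho=\phi(t,q,\omega)$ for $\rho\le2R$, and by $q=\rho$ for $\rho\ge2R$, solves \eqref{eik}.
\end{prop}

We derive the equation for $\phi$ in Section \ref{s3.1}, solve it in Section \ref{s3.2}, and invert the solution in Section \ref{s3.3}.

\subsection{The method of characteristics}\label{s3.1}
Let $v\in\R$ be small and $\xi\in\R^3\setminus\{0\}$. Since $g^{00}=-1$, the covector $(-\lambda,\xi)$ is null for $g(v)$ when
\[
\lambda=\lambda(v,\xi):=-g^{0i}(v)\xi_i+\big((g^{0i}(v)\xi_i)^2+g^{ij}(v)\xi_i\xi_j\big)^{1/2}.
\]
We have $\lambda(0,\xi)=|\xi|$ and $\partial_v\lambda(0,\omega)=\frac12G(\omega)$. Hence, for $\eta\in\R^3$,
\[
\lambda(v,\omega+\omega\times\eta)=1+\tfrac12G(\omega)v+Q(\omega,v,\eta),
\]
where $Q$ is smooth and vanishes to second order at $(v,\eta)=0$.

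The hypersurface $r=t+\phi(t,q,\omega)$ has the conormal
\begin{equation}\label{conormal}
\zeta=d(r-t-\phi)=(-1-\dot\phi,\ \omega+r^{-1}\omega\times D_\omega\phi).
\end{equation}
It is therefore null, and meets $H$ where $\rho=q$, if $\psi=\phi-q$ solves
\begin{equation}\label{HJ}
D_t\psi=\tfrac12Gv+Q(\omega,v,\eta),\qquad \psi|_{t=t_0(q)}=0,
\end{equation}
where
\[
r=t+\phi,\qquad v=u(t,r\omega),\qquad \eta=r^{-1}D_\omega\psi.
\]

For each $q$, this is a scalar first order equation on $\Sp$, smooth where $r>0$. Its local theory is the classical method of characteristics \cite[Section 3.2]{E}. The characteristic ODEs move the graph of the $1$-jet of $\psi$, and they yield a smooth solution as long as this graph projects diffeomorphically onto $\Sp$. This condition is open in $(t,q)$. On a bounded time interval it persists for a time depending only on $\|\psi\|_{C^2(\Sp)}$ and on a lower bound for $r$.

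Thus there is a unique maximal solution, defined for $t_0(q)\le t<T_*(q)$ and smooth jointly in $(t,q,\omega)$. It is global if its $C^2(\Sp)$ norm and $1/r$ stay bounded on bounded time intervals. For $q\ge R$ the solution is $\psi=0$.

\subsection{Continuity argument}\label{s3.2}
Fix $N\ge2$ and $q\le2R$, and put
\[
M_{-1}=1,\qquad M_n(t)=1+\sum_{|I|\le n}\sup_\omega|X^I\psi(t,q,\omega)|,\qquad \kappa=\frac1{20N}.
\]
The fields $X$ are tangent to the initial surface, so $X^I\psi=0$ at $t=t_0(q)$ for every $I$. Suppose that
\begin{equation}\label{boot}
M_N(t)\le t^\kappa\qquad\text{for }t_0(q)\le t\le T,
\end{equation}
where $T<T_*(q)$. Then $(t,\phi,\omega)\in\D_+$, and in particular $r\sim t$.

We first estimate $v$ and $1/r$. By \eqref{input}, both $\eps^{-1}v$ and $1/r$ have the form $f(t,\phi,\omega)$ with $f\in S_+^{-1,0}$ and $|D_yf|\lesssim t^{-1}$. Apply \eqref{chain} with $|I|=n\le N$, and use
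\[
|X^Jt|\lesssim t,\qquad X^J\phi=X^J\psi+O(\lra q),\qquad \lra\phi^{-1}\le M_0\lra q^{-1}.
\]
Apart from $(D_yf)X^I\psi$, a term containing $D_y^kf$ is $O(t^{-1+C\eps}M_{n-1}^{2k})$. Hence
\begin{equation}\label{vest}
\eps^{-1}|X^Iv|+|X^I(r^{-1})|\lesssim t^{-1}|X^I\psi|+t^{-1+C\eps}M_{n-1}^{2n}.
\end{equation}

Next we estimate $Q$. By \eqref{boot}, the right side of \eqref{vest} is $O(t^{-9/10+C\eps})$. Leibniz's rule then gives, for $|I|\le N$ and $\eps\ll_N1$,
\[
X^Iv=O(t^{-3/4}),\qquad X^I\eta=r^{-1}D_\omega X^I\psi+O(t^{-3/4}).
\]
In particular $X^I\eta=O(t^{-3/4})$ for $|I|<N$. Since $Q$ vanishes to second order, each term in the expansion of $X^I[Q(\omega,v,\eta)]$ contains at least two factors of size $t^{-3/4}$. The only exception is $Q_\eta\cdot X^I\eta$ when $|I|=N$, and here $Q_\eta=O(t^{-3/4})$. In all cases,
\begin{equation}\label{Qest}
X^I[Q(\omega,v,\eta)]=r^{-1}Q_\eta\cdot D_\omega X^I\psi+O(t^{-3/2}).
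\end{equation}

Put $\mathcal L=D_t-r^{-1}Q_\eta\cdot D_\omega$ and apply $X^I$ to \eqref{HJ}. By \eqref{vest}, \eqref{Qest} and $t^{-1/2}\lesssim\eps$,
\[
|\mathcal LX^I\psi|\lesssim\eps t^{-1}|X^I\psi|+\eps t^{-1+C\eps}M_{n-1}^{2n},\qquad |I|=n\le N.
\]
The integral curves of $\mathcal L$ keep $q$ fixed and go back to $t=t_0(q)$, where $X^I\psi=0$. Gronwall's inequality along them, applied successively for $n=0,1,\dots,N$, gives
\[
M_n(t)\le C_nt^{C_n\eps}
\]
with $C_n$ independent of $q,T,\eps$. For $\eps\ll_N1$ and $t\ge T_0$ we have $C_Nt^{C_N\eps}\le\frac12t^\kappa$. This improves \eqref{boot}, which therefore holds up to $T_*(q)$. The case $N=2$ shows that $T_*(q)=\infty$, and the general case is the first estimate in \eqref{psiest}.

\subsection{Inversion}\label{s3.3}
Differentiate \eqref{HJ} in $q$. By \eqref{input},
\[
\mathcal L\phi_q=\big((\tfrac12G+Q_v)u_r-r^{-1}Q_\eta\cdot\eta\big)\phi_q=O(\eps t^{-1})\,\phi_q.
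\]
Differentiating the initial condition gives
\begin{equation}\label{onH}
\phi_q=1+2\dot\phi=1+O(\eps)\qquad\text{at }t=t_0(q).
\end{equation}
Hence $\phi_q\gtrsim t^{-C\eps}$.

For fixed $(t,\omega)$, the map $q\mapsto\phi$ thus has a positive derivative, and it fixes both endpoints of the interval $\{q\le2R,\ t_0(q)\le t\}$. So $(t,q,\omega)\mapsto(t,\phi,\omega)$ is a diffeomorphism of $\D$. Differentiating $\rho=\phi(t,q,\omega)$ gives
\begin{equation}\label{dq}
dq=\phi_q^{-1}\zeta,
\end{equation}
which is null. Finally, $q=\rho$ on $H$ and for $\rho\ge R$. This proves Proposition \ref{prop3}. \qed

\medskip
On $H$, the problem \eqref{eik} allows two values of $q_t$, one near $-1$ and one near $-1/3$. By \eqref{onH} and \eqref{dq} our solution takes the first, as does the one in \cite{Y2}. Both are propagated from $H$ along the same characteristics, so they coincide.

\section{Derivatives of the optical function}\label{s4}

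From now on, $D_t$ and $D_\omega$ are taken at fixed $q$, while $L$ and $\Theta$ are taken at fixed $\rho$.

\begin{prop}\label{prop4}
\begin{enumerate}[\rm (i)]
\item In the variables $(t,q,\omega)$,
\begin{equation}\label{phiest}
\psi,\ \phi_q,\ \phi_q^{-1}\in S^{0,0},\qquad \dot\phi\in S^{-1,0},\qquad \dot\phi-\tfrac12Gu\in S^{-2,0}.
\end{equation}
\item A function belongs to $S^{a,b}$ in the variables $(t,\rho,\omega)$ if and only if it does in the variables $(t,q,\omega)$.
\item If $f\in S^{a,b}$, then $f=\mathfrak R_{a,b}$.
\end{enumerate}
\end{prop}

Parts (i) and (ii) are proved in Section \ref{s4.1}. Part (iii), proved in Section \ref{s4.2}, serves only to state the errors in Theorem \ref{main}\,b) in the notation of \cite{Y2}.

\subsection{Estimates for higher derivatives of $q$}\label{s4.1}
We show by induction on $j$ that $|X^ID_t^j\psi|\lesssim t^{-j+C\eps}$ for all $I$. The case $j=0$ is \eqref{psiest}. Suppose that the bound is known up to order $j$. Then \eqref{chain}, applied with the fields $X$ and $D_t$, gives
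\[
|X^ID_t^iv|+|X^ID_t^i(r^{-1})|\lesssim t^{-1-i+C\eps},\qquad i\le j.
\]
The same bound follows for $\eta=r^{-1}D_\omega\psi$, and hence for the right side of \eqref{HJ}. Since that side equals $D_t\psi$, we obtain the case $j+1$.

By Lemma \ref{fields}, $\psi\in S^{0,0}$ and $v,\eta\in S^{-1,0}$. Taylor's formula gives $Q(\omega,v,\eta)\in S^{-2,0}$. Together with the lower bound for $\phi_q$, this proves (i).

One direction of (ii) is Lemma \ref{comp} with $\varphi=\phi$. For the other, the chain rule gives
\begin{equation}\label{change}
\partial_r=\phi_q^{-1}\partial_q,\qquad L=D_t-\dot\phi\,\partial_r,\qquad \Theta=D_\omega-(D_\omega\psi)\,\partial_r.
\end{equation}
By (i), these operators map $S^{a,b}$, taken in the variables $(t,q,\omega)$, into $S^{a,b-1}$, $S^{a-1,b}$ and $S^{a,b}$ respectively. Also $(\lra\rho/\lra q)^{\pm1}\lesssim t^{C\eps}$ by \eqref{peetre}. This proves (ii), and we no longer distinguish between the two versions of $S^{a,b}$.

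\begin{proof}[Proof of Theorem \ref{main}\,{\rm a)}]
We have $q-\rho=-\psi\in S^{0,0}$, and $q=\rho$ for $\rho\ge R$. So Lemma \ref{fields} gives
\[
|Z^I(q-\rho)|\lesssim t^{C\eps}\qquad\text{in }\Omega.
\]
Both estimates follow, since $\Omega_{ij}\rho=0$ and $|Z^I\rho|\lesssim\lra\rho\lesssim\lra qt^{C\eps}$ in $\Omega$. The remaining assertions are contained in Proposition \ref{prop3}.
\end{proof}

\subsection{The weighted null frame}\label{s4.2}
The frame of \cite[Sections 3.3 and 4.1]{Y2} is
\[
(V_1,V_2,V_3,V_4)=(re_1,\ re_2,\ (3R-\rho)e_3,\ te_4),
\]
where
\[
e_4=\frac{g^{\alpha\beta}q_\beta\partial_\alpha}{g^{0\beta}q_\beta},\qquad e_3=e_4+2g^{0\alpha}\partial_\alpha,\qquad e_i=E_i-E_i^0e_4\quad(i=1,2).
\]
Here $E_1,E_2$ are parallel along $e_4$ for the metric $(g_{\alpha\beta})=(g^{\alpha\beta})^{-1}$. On $H$ they form a local orthonormal frame of the spheres $t=\text{const}$, with components that are fixed smooth functions of $(\omega,u)$; for instance, apply Gram--Schmidt to a local frame of $\Sp$. Statements about $e_1,e_2$ are understood on the null geodesics issuing from a compact part of the chart. The gradient of $q$ is null and parallel along $e_4$, so $e_k(q)=0$ for $k\ne3$.

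Every vector field can be written as
\begin{equation}\label{decomp}
V=V(t)D_t+V(q)\partial_q+(\omega\times V(\omega))\cdot D_\omega.
\end{equation}
Suppose that all Cartesian components $e_k^\alpha$ lie in $S^{0,0}$. Then $V_k(t)\in S^{1,0}$, $V_k(q)\in S^{0,1}$ and $V_k(\omega)\in S^{0,0}$. By \eqref{decomp}, each $V_k$ preserves $S^{a,b}$, and (iii) follows.

It remains to check the components. By \eqref{conormal} and \eqref{dq}, $(e_4^\alpha)=(1,\omega)+S^{-1,0}$. This settles $e_4$ and $e_3$. It also shows, by \eqref{decomp}, that $e_4=D_t+\mathbf c\cdot D_\omega$ with $\mathbf c\in S^{-2,0}$.

The components of $E=E_i$ solve $e_4(E)=BE$, where $B^\alpha_\beta=-\Gamma^\alpha_{\beta\gamma}e_4^\gamma$ and $\Gamma$ denotes the Christoffel symbols. By \eqref{input}, $B\in\eps S^{-1,0}$ and $|B|\lesssim\eps t^{-1}$. Commuting with $X^I$ gives
\[
|e_4(X^IE)|\lesssim\eps t^{-1}\sum_{|J|=|I|}|X^JE|+\eps t^{-1+C\eps}\sum_{|J|<|I|}|X^JE|.
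\]
On $H$ we have $X^IE=O(1)$, because the fields $X$ are tangent to $H$. Gronwall's inequality and induction on $|I|$ give $|X^IE|\lesssim t^{C\eps}$. The equation $D_tE=BE-\mathbf c\cdot D_\omega E$ then gives $|X^ID_t^jE|\lesssim t^{-j+C\eps}$ by induction on $j$. So $E\in S^{0,0}$, and Proposition \ref{prop4} is proved. \qed

\section{The asymptotic equations and the scattering data}\label{s5}

For $q\ge R$ we have $\mu=-2$ and $U=0$. There Theorem \ref{main}\,b) holds trivially, with $A=A_2=0$ and $A_1=-2$. So we work in $\D$. The next proposition, combined with Proposition \ref{prop4}\,(iii), proves Theorem \ref{main}\,b).

\begin{prop}\label{prop5}
The pair $(\mu,U_q)$ solves \eqref{red} up to errors in $\eps^{-1}S^{-1,0}$. The limits $A,A_1,A_2$ exist, are smooth, and satisfy $A_1A_2=-2A$. The function $A$ is bounded, and the solution \eqref{exact} satisfies
\begin{gather}
t^{-C\eps}\lesssim-\wt\mu(s,y,\omega)\lesssim t^{C\eps}\quad\text{for all }t\ge T_0,\ y\in\R,\label{mubound}\\
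\wt\mu\in S_+^{0,0},\qquad \wt U_q\in S_+^{0,-1}.\label{tildeclass}
\end{gather}
Evaluated at $(s,q,\omega)$, it also satisfies
\begin{equation}\label{diff}
\mu-\wt\mu\in S^{-1,0},\qquad U-\wt U\in S^{-1,1}.
\end{equation}
\end{prop}

\subsection{The asymptotic equations}
We have $U\in S^{0,0}$ and $W:=U_r\in S^{0,-1}$. By \eqref{input} and two applications of \eqref{grad},
\[
\partial_\alpha\partial_\beta u=\widehat\omega_\alpha\widehat\omega_\beta u_{rr}+\eps S^{-2,-1},\qquad g^{\alpha\beta}(u)=m^{\alpha\beta}+g_0^{\alpha\beta}u+\eps^2S^{-2,0}.
\]
Thus \eqref{qwe} says that $\Box u+Guu_{rr}\in\eps^2S^{-3,-1}$. Multiply by $\eps^{-1}r$, and use \eqref{box} and $\eps^{-1}ru_{rr}=W_r+S^{-1,-1}$. The result is
\[
2LW+GuW_r\in S^{-2,0}.
\]
By \eqref{change} and \eqref{phiest}, $D_t=L+(\frac12Gu+S^{-2,0})\partial_r$. Hence
\begin{equation}\label{Weq}
D_tW\in S^{-2,0}.
\end{equation}

Next, \eqref{dq} and \eqref{change} give
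\begin{equation}\label{muformula}
\mu=-\frac{2+\dot\phi}{\phi_q},\qquad U_q=\phi_qW.
\end{equation}
In particular $\mu^{\pm1}\in S^{0,0}$. The function $P:=-\frac12\mu U_q=(1+\frac12\dot\phi)W$ belongs to $S^{0,-1}$, and $P-W\in S^{-1,-1}$. Since $1/r-1/t\in S^{-2,1}$, we also have
\[
u_r=\frac{\eps W-u}{r}=\frac{\eps P}t+S^{-2,0}.
\]
Take the logarithmic derivative of $\mu$ in \eqref{muformula}, and use \eqref{phiest}:
\[
\frac{D_t\mu}\mu=\frac{D_t\dot\phi}{2+\dot\phi}-\partial_r\dot\phi=-\tfrac12Gu_r+S^{-2,0}.
\]
Together with \eqref{Weq}, this proves
\begin{equation}\label{system}
D_tP\in S^{-2,0},\qquad D_t\mu=-\frac\eps{2t}GP\mu+S^{-2,0}.
\end{equation}
Since $\partial_s=\eps^{-1}tD_t$ and $U_q=-2P/\mu$, it follows that
\[
\partial_s\mu=-\tfrac12GP\mu+\eps^{-1}S^{-1,0},\qquad \partial_sU_q=\tfrac12GPU_q+\eps^{-1}S^{-1,0}.
\]
This is \eqref{red} with the stated errors.

\subsection{The scattering data}

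\begin{lem}\label{limit}
Let $b\in\{0,-1\}$, $f\in S^{0,b}$ and $D_tf\in S^{-2,0}$. Then $f_\infty(q,\omega)=\lim_{t\to\infty}f$ exists and is smooth, and
\[
f-f_\infty\in S^{-1,0},\qquad |\partial_q^kD_\omega^Kf_\infty|\lesssim\lra q^{b-k+C\eps}.
\]
\end{lem}
\begin{proof}
We have $f_\infty-f=\int_t^\infty D_tf\,d\tau$. We may differentiate under the integral sign, which gives the smoothness and the first claim. For the second, evaluate the derivatives of $f_\infty=f+S^{-1,0}$ at $t=t_0(q)$. There $\lra q\lesssim t\lesssim T_0\lra q$, so $t^{-1}\lesssim\lra q^{b}$ and $t^{C\eps}\lesssim\lra q^{C\eps}$.
\end{proof}

By \eqref{system}, the lemma applies to $P$ with $b=-1$, and it yields $A=P_\infty$. In particular $|A|\lesssim\lra q^{-1/2}$, and $e^{\pm GAs/2}\in S^{0,0}$. Put $f=e^{GAs/2}\mu\in S^{0,0}$. By \eqref{system} again,
\[
D_tf=\frac\eps{2t}G(A-P)f+S^{-2,0}\in S^{-2,0}.
\]
The lemma with $b=0$ now yields $A_1=f_\infty$.

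To bound $A_1$, evaluate at $t=t_0(q)$. There $\mu=-2+O(\eps)$ by \eqref{onH} and \eqref{muformula}. Moreover $0\le s\le\eps\ln(1+4R-2q)$, so $As=O(\eps)$. Finally $A_1-f=O(t^{-1+C\eps})=O(\eps)$. Hence
\begin{equation}\label{A1}
A_1=-2+O(\eps)\qquad\text{uniformly on }\R\times\Sp.
\end{equation}
It follows that $e^{-GAs/2}U_q=-2P/f$ converges to the smooth function $A_2=-2A/A_1$.

\subsection{An exact solution to the reduced system}
The bound \eqref{mubound} follows from \eqref{A1}, the boundedness of $A$ and $0\le s\le\eps\ln t$. The bounds of Lemma \ref{limit} give \eqref{tildeclass}, because $\lra y^{C\eps}\lesssim t^{C\eps}$ on $\D_+$. Next,
\[
\mu-\wt\mu=e^{-GAs/2}(f-A_1)\in S^{-1,0},\qquad U_q-\wt U_q=\frac{2(A-P)}\mu+\frac{2A(\mu-\wt\mu)}{\mu\wt\mu}\in S^{-1,0}.
\]
Integrate the second relation over $[q,2R]$ at fixed $(t,\omega)$. This segment lies in $\D$ and has length $O(\lra q)$, and $U=\wt U=0$ for $q\ge R$. Hence $U-\wt U\in S^{-1,1}$. This completes the proof of Proposition \ref{prop5}. \qed

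\section{Approximation}\label{s6}

For $\rho\ge R$ we have $\wt q=q=\rho$ and $\wt u=u=0$. By Lemma \ref{fields}, the next proposition therefore proves Theorem \ref{main}\,c).

\begin{prop}\label{prop6}
The functions $\wt q$ and $\wt u$ in \eqref{qtilde} are well defined and smooth, and
\[
\wt q-q\in S^{-1,1},\qquad \wt u-u\in\eps S^{-2,1},\qquad g^{\alpha\beta}(\wt u)\partial_\alpha\partial_\beta\wt u\in\eps S^{-3,0}.
\]
\end{prop}

Each of the three estimates is deduced from the one before it.

\subsection{Incoming rays}
The integral curve of $\Lb$ that ends at $(t,\rho,\omega)\in\D$ and starts on $\rho=2R$ is
\[
\tau\mapsto(\tau,\ \rho+2(t-\tau),\ \omega),\qquad t-\tfrac12(2R-\rho)\le\tau\le t.
\]
It stays in $\D$, has length $O(\lra\rho)$, and satisfies $\tau\ge3t/4$. Along it, \eqref{qtilde} is an ODE whose right side is smooth and, by \eqref{mubound}, bounded. So $\wt q$ exists and is smooth. Gronwall's inequality along the same curves gives the following lemma.

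\begin{lem}\label{ray}
If $h=0$ on $\rho=2R$ and $|\Lb h|\lesssim t^{-1}|h|+t^{-1+C\eps}$ in $\D$, then $|h|\lesssim t^{-1+C\eps}\lra\rho$ in $\D$.
\end{lem}

\subsection{Approximation of the optical function}
Put $w=\wt q-q$. We prove by induction on $|I|$ that
\begin{equation}\label{west}
|\Lambda^Iw|\lesssim t^{-1+C\eps}\lra\rho.
\end{equation}
By Lemma \ref{fields}, this says that $w\in S^{-1,1}$.

For $|I|=0$ we separate variables. (The reparametrization in \cite[Section 7.2]{Y2} is a time-independent version of this step.) Put
\[
h=\int_q^{\wt q}\frac{dy}{\wt\mu(s,y,\omega)}.
\]
Since $\Lb q=\mu$, $\Lb\wt q=\wt\mu(s,\wt q,\omega)$ and $\Lb s=\eps/t$, we have
\[
\Lb h=1-\frac\mu{\wt\mu(s,q,\omega)}+\frac\eps{2t}\int_q^{\wt q}\frac{G(\omega)A(y,\omega)}{\wt\mu(s,y,\omega)}\,dy.
\]
The first two terms add up to $O(t^{-1+C\eps})$, by \eqref{diff} and \eqref{mubound}. The last term is $O(\eps t^{-1}|h|)$, because $A$ is bounded and $\wt\mu$ has a fixed sign. So Lemma \ref{ray} applies to $h$. Since $|w|\lesssim t^{C\eps}|h|$ by \eqref{mubound}, we obtain \eqref{west} for $|I|=0$. In particular $|w|\lesssim t^{C\eps}$.

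For $|I|>0$, introduce a real parameter $z$ and put
\[
F(t,x,z)=\wt\mu(s,q+z,\omega)-\wt\mu(s,q,\omega).
\]
By \eqref{diff}, $\Lb w=F(t,x,w)+S^{-1,0}$. We have $\Lambda^Jq=O(t^{C\eps}\lra\rho)$ by Proposition \ref{prop4}. So \eqref{chain}, \eqref{peetre} and \eqref{tildeclass} give, for $|z|\lesssim t^{C\eps}$,
\[
|\Lambda^J\partial_z^kF|\lesssim t^{C\eps}\lra\rho^{-k},\qquad |\Lambda^JF|\lesssim t^{C\eps}\lra\rho^{-1}|z|.
\]
The second bound follows from the first, because $F=0$ at $z=0$.

Now $\Lambda^J[F(t,x,w)]$ is the sum of $(\Lambda^JF)(t,x,w)$ and of terms
\[
(\Lambda^{J_0}\partial_z^kF)(t,x,w)\,\Lambda^{J_1}w\cdots\Lambda^{J_k}w,\qquad k\ge1,\quad |J_0|+\dots+|J_k|=|J|,
\]
with $J_1,\dots,J_k$ nonempty. Let $J=I$ or $|J|<|I|$. By the induction hypothesis, all these terms are $O(t^{-1+C\eps})$, except for $F_z\Lambda^Iw$. Since $[\Lb,\Lambda]\in\{0,2\Lb\}$, the operator $\Lb\Lambda^I-\Lambda^I\Lb$ is a linear combination of the $\Lambda^J\Lb$ with $|J|<|I|$. We conclude that
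\[
\Lb\Lambda^Iw=\wt\mu_q(s,\wt q,\omega)\,\Lambda^Iw+O(t^{-1+C\eps}).
\]
The function $\nu=\wt\mu(s,\wt q,\omega)$ is an integrating factor for this equation. Indeed, by \eqref{qtilde} and \eqref{exact},
\[
\Lb\nu=\big(\wt\mu_q(s,\wt q,\omega)+O(\eps t^{-1})\big)\nu,
\]
and $|\nu|^{\pm1}\lesssim t^{C\eps}$ by \eqref{mubound}. So Lemma \ref{ray} applies to $\nu^{-1}\Lambda^Iw$, and \eqref{west} follows.

\subsection{Approximation of the solution to \eqref{qwe}}
We have
\[
\eps^{-1}r(\wt u-u)=w\int_0^1\wt U_q(s,q+\theta w,\omega)\,d\theta+(\wt U-U)(s,q,\omega).
\]
Since $w\in S^{-1,1}\subset S^{0,0}$, Lemma \ref{comp} and \eqref{tildeclass} place the integrand in $S^{0,-1}$, uniformly in $\theta$. The last term is in $S^{-1,1}$ by \eqref{diff}. Hence $\wt u-u\in\eps S^{-2,1}$, and in particular $\wt u\in\eps S^{-1,0}$.

Finally, subtract \eqref{qwe}:
\begin{align*}
g^{\alpha\beta}(\wt u)\partial_\alpha\partial_\beta\wt u
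={}&\Box(\wt u-u)+\big(g^{\alpha\beta}(\wt u)-m^{\alpha\beta}\big)\partial_\alpha\partial_\beta(\wt u-u)\\
&+\big(g^{\alpha\beta}(\wt u)-g^{\alpha\beta}(u)\big)\partial_\alpha\partial_\beta u.
\end{align*}
The first term is in $\eps S^{-3,0}$ by \eqref{box}. By \eqref{grad}, the second is in $\eps^2S^{-1,0}S^{-2,-1}$ and the third is in $\eps^2S^{-2,1}S^{-1,-2}$. Both of these classes are contained in $\eps S^{-3,0}$. This proves Proposition \ref{prop6}, and with it Theorem \ref{main}. \qed

\end{document}
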